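\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[superscript]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Pariah moonshine from eta products and theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The O'Nan group is one of six sporadic simple groups that are not involved in the monster. Duncan, Mertens and Ono showed that it acts on a graded space whose trace functions are modular forms of weight $3/2$. Their proof depends on Rademacher sums, on computations with the character table, and on estimates for sums of Kloosterman sums. Here we give a proof that can be checked by hand. We write the trace functions in terms of eta products and theta series, in a way that displays the congruences between them. The only information that we need about the group is the list of its conjugacy classes, with their element orders and centraliser orders.
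\end{abstract}

\section*{Introduction}

Twenty-six finite simple groups lie outside every infinite family. Twenty of them are involved in the monster, whose representations are tied to modular functions by monstrous moonshine\cite{CN,Bor}. The other six are called pariahs. In 2017 Duncan--Mertens--Ono discovered\cite{DMO1,DMO2} moonshine for one of these, the group of O'Nan\cite{ON}. They showed that the coefficients of a certain modular form of weight $3/2$, drawn from Zagier's work\cite{Zag} on singular moduli, are dimensions of modules for this group, and that the graded trace of every group element is again modular. They went on to apply this to class numbers and elliptic curves.

Such existence theorems are usually proved by a method that goes back to Thompson and Atkin--Fong--Smith\cite{Smi}, and was developed further by Gannon\cite{Gan}. One produces a candidate trace function for each conjugacy class, proves congruences to show that the resulting multiplicities are integers, and proves estimates to show that they are positive. For the O'Nan group\cite{DMO2} the candidates were built from Rademacher sums and harmonic Maass forms. Integrality was confirmed by computation with the character table, and positivity required bounds on sums of Kloosterman sums. We know of no other proof.

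Here we reprove the existence theorem (see Theorem \ref{thm:main}) by writing the candidates down (see Theorem \ref{thm:cong}). The O'Nan group has elements of eighteen different orders. Fourteen of these are handled by a single family of eta products, and most of their congruences come from $(1-q)^p\equiv 1-q^p$ modulo $p$. The other four are handled with theta series. Centraliser orders take the place of the character table, and Cauchy's estimate takes the place of Kloosterman sums.

Several of our ideas are borrowed. The passage to Jacobi forms, the optimality condition, the character at order $16$ and the correction by unary theta series are due to Duncan--Mertens--Ono\cite{DMO2,Dun}. Cheng--Duncan--Mertens\cite{CDM} used quaternary theta series to build optimal modules for cyclic groups. Deducing congruences from a trace to lower level is a device of Serre\cite{Ser1}, and has been used recently for Hauptmoduln by Duncan--Swisher\cite{DS}. Our uniqueness lemma is an easy case of the restriction method for Jacobi forms\cite{EZ,AB}.

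\section*{Results}

We first state the main theorem and reduce its algebraic part to a list of congruences. We then construct forms that satisfy these congruences, and finish with positivity.

\subsection*{Moonshine.}

For $\tau$ in the upper half-plane set $q:=e^{2\pi i\tau}$, $\eta_d:=\eta(d\tau)$ and $\theta(\tau):=\sum_{n\in\Z}q^{n^2}$. A form of weight $3/2$ lies in the \emph{plus space} if its exponents are all $0$ or $3$ modulo $4$. The plus space for $\Gamma_0(4)$ contains a unique\cite{Zag} weakly holomorphic form of the shape $-q^{-4}+O(1)$, namely
\begin{gather}\label{eqn:F}
F=-q^{-4}+2+26752q^3+143376q^4+8288256q^7+\dots
\end{gather}

All our Jacobi forms\cite{EZ} have index $1$ and may have poles at cusps. Such a form $\phi$ can be written as
\[
\phi(\tau,z)=h_0(\tau)\vartheta_0(\tau,z)+h_1(\tau)\vartheta_1(\tau,z),\qquad
\vartheta_r(\tau,z):=\sum_{n\equiv r\ (2)}q^{n^2/4}e^{2\pi inz}.
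\]
We call $h_0(4\tau)+h_1(4\tau)$ the \emph{series} of $\phi$. We say that $\phi$ vanishes, or is bounded, at the cusp $\gamma\infty$ if both components $h_r$ of $\phi|\gamma$ vanish, or are bounded, at $\infty$.

Suppose that $\phi$ has weight $2$ and level $N$, meaning that it is a form for $\Gamma_0(N)$. Then $h_0+h_1$ and $\vartheta_0+\vartheta_1$ have inverse multipliers on $\Gamma_0(N)\cap\Gamma^0(4)$, so the series of $\phi$ lies in the plus space of weight $3/2$ for $\Gamma_0(4N)$. Call $\phi$ \emph{optimal} if its series is $-q^{-4}+2+O(q^3)$ and it vanishes at every cusp of $\Gamma_0(N)$ except $\infty$. For $N=16$, and only then, we let $\phi$ carry the character $\mat abcd\mapsto(-1)^{c/16}$.

\begin{theorem}\label{thm:main}
Let $G$ be the O'Nan group, and let $D$ range over the negative discriminants.
\begin{enumerate}
\item[(a)] There are virtual $G$-modules $V_D$ such that, for each $g\in G$,
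\[
-q^{-4}+2+\sum_{D<0}\tr(g|V_D)q^{|D|}
\]
is the series of an optimal form whose level is the order of $g$. For $g=1$ this series is $F$. All but finitely many of the $V_D$ are true modules.
\item[(b)] There are true $G$-modules $W_D$, for all $D$, such that $\dim W_D$ is the coefficient of $q^{|D|}$ in $F$. Their trace series are modular forms of weight $3/2$, and differ from those in (a) by unary theta series.
\end{enumerate}
\end{theorem}

Part (b) is Theorem 1 of \emph{Pariah moonshine}\cite{DMO1}, together with the modularity that gives it content. Part (a) contains Theorem 1.1 of the companion paper\cite{DMO2}. There too the module with the optimal levels is virtual in a few degrees, and true modules are obtained by adding theta series at the expense of the level.

Most of the work goes into the next result.

\begin{theorem}\label{thm:cong}
For each order $N$ of an element of $G$ there is an optimal form $\phi_N$ of level $N$, whose series $F_N=\sum_n a_N(n)q^n$ has integer coefficients, such that the following hold.
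\begin{enumerate}
\item[(i)] If $p$ is an odd prime and $pN$ is an element order then $F_{pN}\equiv F_N$ modulo $p$. For $p=3$ this holds modulo $9$.
\item[(ii)] $F_3\equiv F_1\pmod{3^4}$ and $F_7\equiv F_1\pmod{7^3}$.
\item[(iii)] The differences $F_1-F_2$, $F_2-F_4$, $F_4-F_8$ and $F_8-F_{16}$ are divisible by $2^9$, $2^7$, $2^4$ and $2^3$, respectively.
\item[(iv)] For $M=3,5,7$ we have $F_M\equiv F_{2M}\pmod 4$ and $F_{2M}\equiv F_{4M}\pmod 2$. Also $F_3-F_6\equiv 2(F_6-F_{12})\pmod 8$.
\end{enumerate}
\end{theorem}

Note that $F_1=F$, by the uniqueness of $F$.

\subsection*{Characters.}

The group $G$ has order $2^9\cdot3^4\cdot5\cdot7^3\cdot11\cdot19\cdot31$. Here are the centraliser orders\cite{ATLAS} of its non-identity classes, with one entry for each class.
\begin{center}\small
\begin{tabular}{l|ccccccccc}
order&2&3&4&5&6&7&8&10&11\\\hline
$|C_G(g)|$&161280&3240&80640, 256&180&72&1372, 49&32, 32&20&11
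\end{tabular}

\medskip
\begin{tabular}{l|cccccccc}
order&12&14&15&16&19&20&28&31\\\hline
$|C_G(g)|$&36&28&45, 45&16, 16, 16, 16&19, 19, 19&20, 20&28, 28&31, 31
\end{tabular}
\end{center}
If $s\in G$ has order prime to $p$, its \emph{$p$-section} is the set of elements whose $p'$-part is conjugate to $s$.

\begin{lemma}\label{lem:char}
Let $\alpha:G\to\Z$ depend only on the order of an element. Suppose that for each prime $p$ and each $p$-section there is an integer $c$ such that the numbers
\[
\lambda_g:=p\,\frac{\alpha(g)-c}{|C_G(g)|},
\]
one for each class in the section, are $p$-integral and have sum divisible by $p$. Then $\alpha$ is a virtual character.
\end{lemma}

\begin{proof}
Let $\chi$ be an irreducible character. The inner product $m:=\langle\chi,\alpha\rangle$ is rational, because Galois conjugation acts on $\chi$ through power maps that preserve orders. Fix a valuation on $\overline{\mathbb Q}$ that takes the value $1$ at $p$.

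A theorem of Frobenius (see \S11.2 of Serre\cite{Ser2}) states that $\frac1n\sum_{g^n\in K}\chi(g)$ is an algebraic integer when $K$ is a conjugacy class and $n$ divides $|G|$. Taking $n$ to be the $p$-part of $|G|$, we see that the sum of $\chi/|G|$ over a $p$-section has non-negative valuation. So, up to such terms, $m$ is the sum over sections of $\frac1p\sum\lambda_g\chi(g)$. On the section of $s$ the difference $\chi(g)-\chi(s)$ has positive valuation. Hence $m$ has valuation greater than $-1$, and being rational it is $p$-integral.
\end{proof}

Assume Theorem \ref{thm:cong}, fix $n$, and set $\alpha(g):=a_N(n)$ for $g$ of order $N$. For odd $p$ take $c=\alpha(s)$ on the section of $s$. By (i), (ii) and the table, every $\lambda_g$ is divisible by $p$.

Now let $p=2$. If $|C_G(s)|$ is odd then the section is a single class, and we again take $c=\alpha(s)$. Otherwise $s$ has order $M\in\{1,3,5,7\}$, and its section consists of the class of $s$ and all classes of order $2^jM$ with $j\geq1$. Take $c=a_{2M}(n)$. Then every $\lambda_g$ is $2$-integral by (iii) and (iv), and $\lambda_s$ is even unless $M=3$. The classes of orders $4$, $8$, $16$, $20$ and $28$ come in pairs whose centraliser orders have the same $2$-part, so they cancel modulo $2$. The classes of orders $3$ and $12$ cancel by the last congruence in (iv).

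Thus Theorem \ref{thm:cong} yields the virtual modules $V_D$. We prove it in the next four subsections.

\subsection*{Optimal forms.}

Let $P$ and $Q$ be the standard\cite{EZ} Jacobi forms of level $1$ and weights $0$ and $-2$. Their series have integer coefficients, and begin $q^{-1}+10+\dots$ and $q^{-1}-2+8q^3-12q^4+\dots$, respectively. We have $P(\tau,0)=12$, and the zeros of $Q$ are double zeros at $z\in\Z\tau+\Z$. Hence each $\phi$ of weight $2$ can be written as
\begin{gather}\label{eqn:PQ}
12\phi=\phi(\tau,0)P+B(\tau)Q
\end{gather}
with $B$ weakly holomorphic of weight $4$. Comparison of the components $h_1$ shows that $B$ has integer coefficients if $\phi$ does, and that $B$ vanishes at any cusp where $\phi$ does.

\begin{lemma}\label{lem:unique}
For $N\in\{1,2,3,5,7\}$ there is at most one optimal form of level $N$.
\end{lemma}

\begin{proof}
Let $\phi$ be the difference of two. Then $\phi(\tau,0)$ is a cusp form of weight $2$, hence zero, and $12\phi=BQ$ for a cusp form $B$ of weight $4$. This settles $N=1$. For $N$ prime, $B$ must vanish at the cusp $0$ to order greater than $N/4$ in the local parameter, to overcome the pole of $Q$. Since $1+N/4>(N+1)/3$, the valence formula gives $B=0$.
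\end{proof}

For $M$ dividing $N$, summing $\phi|\gamma$ over $\gamma\in\Gamma_0(N)\backslash\Gamma_0(M)$ gives a form $\Tr\phi$ of level $M$. The trace of an optimal form is optimal, because the non-trivial cosets contribute expansions at cusps other than $\infty$.

Suppose that $N=pM$ with $p\nmid M$. Choose $\sigma\in\mathrm{SL}_2(\Z)$ with bottom row $(M,pd)$ for some $d$, taking $\sigma=S:=\mat0{-1}10$ if $M=1$. With $T^x:=\mat1x01$, the cosets are represented by $1$ and the $\sigma T^j$ for $0\leq j<p$. Therefore
\begin{gather}\label{eqn:trace}
\Tr\phi=\phi+p\,[\phi|\sigma],
\end{gather}
where the brackets select the integral powers of $q$. The same holds for modular forms. To use (\ref{eqn:trace}) we keep track of powers of $p$. Up to a root of unity, $\sigma$ turns $\eta_d$ into a series with $p$-integral coefficients and leading coefficient $1$, multiplied by $p^{-1/2}$ if $p\mid d$. It turns the theta series of an even lattice $L$ into $(\det L)^{-1/2}$ times a series with $p$-integral coefficients.

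\subsection*{Eta products.}

Recall\cite{Ono} that $\prod_{d\mid N}\eta_d^{r_d}$, if it has integer weight $k$, is modular for $\Gamma_0(N)$ whenever $24$ divides both $\sum dr_d$ and $\sum Nr_d/d$. Its character is the Kronecker symbol of $(-1)^k\prod d^{r_d}$. The order of $\eta_d$ at a cusp with denominator $c$, measured in powers of $q$, is $\gcd(c,d)^2/24d$.

Set $e_d:=\eta_{2d}/\eta_{4d}$, and define $A_M:=-\eta_2^4\prod_d e_d^{n_d}$ by the following table. The last row is explained below.
\[
\begin{array}{c|ccccccc}
M&1&2&4&3&5&7&15\\\hline
\prod e_d^{n_d}&e_1^{16}&e_2^8&e_4^4&e_1^{-2}e_3^6&e_1e_5^3&e_1^2e_7^2&e_1^{-2}e_3e_{15}\\[2pt]
\kappa_M&256&&&4&-4&4&-1
\end{array}
\]
Each $A_M=-q^{-1}+O(q)$ involves only odd powers of $q$. It has weight $2$ and trivial character on $\Gamma_0(4M)$, except that for $M=4$ the criterion gives $\Gamma_0(32)$.

We claim that $A_M/\theta$ vanishes at every cusp other than $\infty$. The function $\theta$ has no zeros in the upper half-plane. It has order $\frac14$ at cusps with $c\equiv2\pmod4$, and order $0$ at the rest. For $M$ odd and $m\mid M$, put $\mu:=\sum_d n_d\gcd(m,d)^2/d$. The orders of $A_M$ at $c=m,2m,4m$ are
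\[
\frac{8+\mu}{96},\qquad\frac{8+\mu}{24},\qquad\frac{8-2\mu}{24}.
\]
We have $\mu=16$ if $m=M$, and $\mu\in\{0,\pm\frac85,\frac{16}7\}$ otherwise, so the claim holds for odd $M$. The orders of $A_2$ at $c=1,2,4$ are $\frac18,\frac12,1$, and those of $A_4$ at $c=1,2,4,8$ are $\frac3{32},\frac38,\frac12,1$. This proves the claim. The order $\frac12$ of $A_4$ at a cusp of width $1$ also shows that its character on $\Gamma_0(16)$ is $(-1)^{c/16}$.

Since $\vartheta_0(\tau,z)/\theta(\tau)$ has weight $0$ and level $4$, it follows that
\[
\phi_{4M}:=A_M(\tau)\,\vartheta_0(\tau,z)/\theta(\tau)
\]
is optimal of level $4M$. For odd $M$ we let $\phi_{2M}$ and $\phi_M$ be its traces. For $M=15$ this choice is provisional, and we write $F_{15}'$ for the series of the trace to level $15$.

To compute the traces, let $M$ be odd and take $w=\mat{4\alpha}{\beta}{4M}{4\delta}$ with $4\alpha\delta-M\beta=1$ and $8\mid\alpha,\delta$. Then
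\begin{gather}\label{eqn:w}
A_M|w=\kappa_MA_M^*,\qquad A_M^*:=\eta_2^4\prod_d\Big(\frac{\eta_{2d}}{\eta_d}\Big)^{n_d},\qquad
\kappa_M:=\prod_d\Big(\big(\tfrac2d\big)\sqrt2\Big)^{n_d}.
\end{gather}
Indeed, if $c>0$ is odd and $8\mid a,d$, the multiplier\cite{Kno} of $\eta$ at $\mat abcd$ is $(\frac dc)e^{-\pi ic/4}$ up to a cube root of unity. So, up to such roots, $w$ sends $\eta_2^4$ to $-\eta_2^4$ and $e_d$ to $(\frac2{M/d})\sqrt2\,\eta_{2d}/\eta_d$. The factors $(\frac2M)$ cancel because $\sum n_d$ is even. The cube roots cancel because Atkin--Lehner involutions preserve real coefficients.

Put $\gamma_1:=\frac12T^{1/2}wT^{1/2}$ and $\gamma_0:=w\mat{1/4}001$. The cosets of $\Gamma_0(4M)$ in $\Gamma_0(2M)$ are represented by $1$ and $\gamma_1$. The remaining cosets in $\Gamma_0(M)$ are represented by $\gamma_0T^j$ for $0\leq j<4$. By (\ref{eqn:w}) and the transformation law of the $\vartheta_r$,
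\[
\phi_{4M}|\gamma_1=-\kappa_MA_M^*(\tau+\tfrac12)\frac{\vartheta_1(\tau,z)}{\vartheta_1(\tau,0)},\qquad
\phi_{4M}|\gamma_0=\frac{\kappa_M}4A_M^*(\tfrac\tau4)\frac{\vartheta_0(\tau,z)+\vartheta_1(\tau,z)}{\theta(\tau/4)}.
\]
Let $\pr$ retain the exponents that are $0$ or $3$ modulo $4$. We obtain
\begin{gather}\label{eqn:tower}
F_{4M}=\frac{A_M(4\tau)}{\theta(4\tau)},\qquad F_{2M}=F_{4M}+\frac{\kappa_M}2X_M,\qquad F_M=F_{2M}+\kappa_MY_M,
\end{gather}
where $X_M$ and $Y_M$ are the series with integer coefficients given by
\[
X_M:=-\frac{A_M^*(4\tau+\frac12)}{q+q^9+q^{25}+\dots},\qquad Y_M:=\pr\big(A_M^*/\theta\big).
\]
So all the series in (\ref{eqn:tower}) are integral for $M\neq15$, and $2F_{15}'$ is integral.

Next we use $e_{pd}/e_d^p\equiv1\pmod p$, and the fact that $p$-th powers gain a factor of $p$ in such a congruence. For $p=3,5,7$ we have
\[
\frac{A_p}{A_1}=\Big(\frac{e_p}{e_1^p}\Big)^{12/(p-1)},\qquad
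\frac{A_{15}}{A_3}=\frac{e_{15}}{e_3^5},\qquad
\frac{A_1}{A_2}=\Big(\frac{e_1^2}{e_2}\Big)^8,\qquad
\frac{A_2}{A_4}=\Big(\frac{e_2^2}{e_4}\Big)^4.
\]
The first ratio is $1$ modulo $9$, $5$ or $7$, and the second is $1$ modulo $5$. The same two congruences hold for the $A_M^*$ and for the $\kappa_M$. By (\ref{eqn:tower}) this proves (i) for $p\leq7$ and $pN\neq15$, and it shows that $F_{15}'\equiv F_3\pmod5$. The last two ratios are $1$ modulo $16$ and $8$, so $F_4\equiv F_8\pmod{16}$ and $F_8\equiv F_{16}\pmod8$.

The rest of (iii) and (iv) follows from (\ref{eqn:tower}) once we show that $Y_1\equiv0$ and $Y_3\equiv X_3$ modulo $2$. Modulo $2$ we have $\theta\equiv1$, $\eta_{2d}\equiv\eta_d^2$, and Jacobi's $\eta_8^3\equiv q+q^9+q^{25}+\dots$. Thus $A_1^*\equiv\eta_8^3$, which is killed by $\pr$. Also $A_3^*\equiv\eta_2^3\eta_6^3$, so $X_3\equiv\eta_{24}^3$. The coefficient of $q^n$ in $\eta_2^3\eta_6^3$ has the parity of the number of solutions to $r^2+3s^2=4n$ in positive odd integers. This number is zero for even $n$, and for odd $n$ it counts the ideals of norm $n$ in $\Z[e^{2\pi i/3}]$. Pairing conjugate ideals gives $A_3^*\equiv\eta_8^3+\eta_{24}^3$, and so $Y_3\equiv\eta_{24}^3$.

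\subsection*{Higher congruences.}

We now prove (ii). From (\ref{eqn:tower}) we compute
\[
X_3=q^3+\dots,\quad Y_3=5q^3+\dots,\quad X_7=q^3-2q^7+\dots,\quad Y_7=-q^3+2q^7+\dots,
\]
so $a_3(3)=22$, $a_7(3)=-2$ and $a_7(7)=4$. Comparing with (\ref{eqn:F}) gives
\begin{gather}\label{eqn:three}
a_1(3)-a_3(3)=110\cdot3^5,\quad a_1(3)-a_7(3)=78\cdot7^3,\quad a_1(7)-a_7(7)=24164\cdot7^3.
\end{gather}

Let $(p,\nu)$ be $(3,3^5)$ or $(7,7^3)$, and put $t:=(\eta_1/\eta_p)^{24/(p-1)}$. Since $t|S=p^{12/(p-1)}/t(\tau/p)$, the level $1$ function $\Tr t=q^{-1}+O(1)$ is congruent to $t$ modulo $\nu$, by (\ref{eqn:trace}). Write $\partial:=q\,\mathrm{d}/\mathrm{d}q$. An optimal form has $\phi(\tau,0)=-q^{-1}+O(q)$, and there are no cusp forms of weight $2$ and level $p$. So (\ref{eqn:PQ}) reads
\[
12\phi_1=\partial(\Tr t)\,P+E_4\cdot(\Tr t+c)\,Q,\qquad 12\phi_p=\partial t\,P+BQ,
\]
where $c\in\Z$ and $B=q^{-1}+O(1)$. Hence $12(\phi_1-\phi_p)\equiv B'Q\pmod\nu$, where $B':=E_4\cdot(t+c)-B$ is a holomorphic form of weight $4$ and level $p$ with integer coefficients.

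Compare the coefficients of $q^{-1}$, $q^3$ and $q^7$ in the two series. By (\ref{eqn:three}), $\nu$ divides the coefficient of $q^j$ in $B'$ for all $j\leq(p+1)/3$. This is Sturm's bound\cite{Stu} for weight $4$ and level $p$, so $\nu$ divides $B'$. This proves (ii).

\subsection*{Theta series.}

It remains to treat $N=11,15,19,31$. Let $L$ be a positive definite even lattice with quadratic form $\mathrm N$, and let $\rho\in L$ have $\mathrm N(\rho)=1$. Then $\Theta_L:=\sum_{\lambda\in L}q^{\mathrm N(\lambda)}e^{2\pi i(\lambda,\rho)z}$ is a Jacobi form with the level of $L$, and it is bounded at all cusps. For $m\equiv3\pmod4$ let $\Theta_m$ be the form obtained from $a^2+ab+\frac{m+1}4b^2$ and $\rho=(1,0)$. It has weight $1$, level $m$, character $(\frac{-m}{\cdot})$ and series $\theta(m\tau)$. Set $\omega_m(\tau):=\Theta_m(\tau,0)$.

\paragraph{Order 15.}
At odd level $h_1$ has no constant term at any cusp. So a form $\phi$ that is bounded at a cusp vanishes there exactly when $\phi(\tau,0)$ does. Suppose that $\phi$ has weight $2$ and series $-q^{-4}+2+O(q^3)$, is bounded at the cusps other than $\infty$, and vanishes at all but one of them. Then it is optimal, by the residue theorem for $\phi(\tau,0)\,\mathrm d\tau$.

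Let $L$ consist of the pairs $(\alpha,\beta)$ in $\Z[e^{2\pi i/3}]$ with $\alpha\equiv\beta\pmod{\sqrt{-3}}$. Take $\mathrm N=\frac13(|\alpha|^2+5|\beta|^2)$ and $\rho=(\sqrt{-3},0)$. Then $L$ has determinant $5^2$ and level $5$. Its sublattice $L_0$ of index $3$, defined by $\alpha\equiv0\pmod{\sqrt{-3}}$, has level $15$. The isometry $(\alpha,\beta)\mapsto(-\bar\alpha,e^{\pi i/3}\beta)$ fixes $\rho$, and its orbits on $L\setminus L_0$ have size $6$. So $\Theta_L\equiv\Theta_{L_0}\pmod6$. Define
\[
\Xi:=-\frac{\eta_1\eta_5^4}{\eta_{15}^3}\,\Theta_{15},\qquad
\phi'':=\Xi+\Theta_L+\tfrac32(\Theta_{L_0}-\Theta_L).
\]
The form $\Xi$ has weight $2$, level $15$ and series $-q^{-4}+1+O(q^4)$. It vanishes at the cusps $0$ and $\frac15$, and is bounded at $\frac13$.

Up to a factor independent of $L$, the constant term of $\Theta_L$ at $\frac1c$ is a Gauss sum over $L/cL$ divided by $\sqrt{\det L}$. For $c=1$ and $c=5$ we have $L_0/cL_0=L/cL$, so $3\Theta_{L_0}-\Theta_L$ vanishes at $0$ and $\frac15$. Thus $\phi''$ is optimal. Its series $F_{15}''$ is integral, and $\phi''\equiv\Xi+\Theta_L\pmod9$.

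Now take the trace to level $5$. The form $\Tr\Xi+\Theta_L$ is optimal, so it is $\phi_5$ by Lemma \ref{lem:unique}. Since $\Xi|\sigma$ carries the factor $3^{3/2}\cdot3^{-1/2}=3$, we get $\Tr\Xi\equiv\Xi\pmod9$ from (\ref{eqn:trace}). So $F_{15}''\equiv F_5\pmod9$. Therefore
\[
F_{15}:=36F_{15}'-35F_{15}''
\]
is integral, is the series of an optimal form, and satisfies both congruences required by (i).

\paragraph{Orders 11, 19 and 31.}
For these primes $p$ it suffices to find an optimal $\phi_p$ with integer coefficients such that $\phi_p|S$ is $p$-integral. For then $\Tr\phi_p=\phi_1$ by Lemma \ref{lem:unique}, and (\ref{eqn:trace}) gives $F_p\equiv F_1\pmod p$.

For $p=11$ and $p=19$ the curve $X_0(p)$ has genus $1$. Let $f$ be the normalised cusp form of weight $2$, and put $t:=\omega_p^2/f$. The curve $X_0(31)$ has genus $2$. In this case let $\omega'$ be the theta series of $2a^2+ab+4b^2$, and put $\xi:=\frac12(\omega_{31}-\omega')$, $f:=\xi^2$ and $t:=\omega'/\xi$.

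In each case the Fricke involution negates $f$ and fixes $t$. Counting degrees shows that the differential $f\,\mathrm d\tau$ has no zeros on $X_0(p)$ away from the cusps. So $t$ and $y:=-\partial t/f$ are functions with poles only at the cusps, and $y$ is negated by the Fricke involution. Their expansions are as follows.
\begin{align*}
p=11:\quad f&=q-2q^2-q^3+2q^4+q^5+\dots\\
t&=q^{-1}+6+17q+46q^2+116q^3+\dots\\
y&=q^{-2}+2q^{-1}-12-116q-597q^2+\dots\\[3pt]
p=19:\quad f&=q-2q^3-2q^4+3q^5+\dots\\
t&=q^{-1}+4+6q+10q^2+21q^3+\dots\\
y&=q^{-2}-4-18q-74q^2+\dots\\[3pt]
p=31:\quad \xi&=q-q^2-q^5-q^7+\dots\\
t&=q^{-1}+1+3q+3q^2+6q^3+9q^4+13q^5+\dots\\
y&=q^{-3}+2q^{-2}-8-32q-90q^2-215q^3+\dots
\end{align*}
As $y^2$ is Fricke invariant it is a polynomial in $t$, and the terms shown determine it. The result is the classical equation for $X_0(p)$, which we write as $y^2=H^2-4pK$ with
\[
\begin{array}{c|ccc}
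p&11&19&31\\\hline
H&t(t-10)&t(t-8)&t^3-t^2-10t-19\\
K&t(t+1)&t&t^2+3t+3
\end{array}
\]
Put $x:=\frac12(H+y)$. Then $x=H-pK/x$, and this recursion shows that $x$ has integer coefficients and leading coefficient $1$. The Fricke involution sends $x$ to $\frac12(H-y)=pK/x$. The upshot is that $x|S$ is divisible by $p$.

For $p=11$ and $p=19$ define
\[
\phi_p:=u\,\Theta_p,\qquad u:=-x\,\omega_p/t=-q^{-1}+2+O(q).
\]
The form $u$ has no poles in the upper half-plane, because $u^2+\omega_p(H/t)u+pf(K/t)=0$. So $\phi_p$ is a Jacobi form of weight $2$ with integral series $u(4\tau)\theta(p\tau)=-q^{-4}+2+O(q^3)$. It vanishes at $0$ because $x/t$ does. Under $S$ each of $\omega_p$ and $\Theta_p$ contributes $p^{-1/2}$ and $x$ contributes $p$, so $\phi_p|S$ is $p$-integral.

For $p=31$ let $\Lambda$ be $\Z^4$ with $\rho=(1,0,0,0)$ and the integral quadratic form given by
\[
28\,\mathrm N(r,a,b,c)=7(2r+a+b)^2+(7a+3b+2c)^2+124(b^2-bc+2c^2).
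\]
It has determinant $31^2$, and rank $2$ modulo $31$, so it has level $31$. The series of $\Theta_\Lambda$ is $1+2q^7+O(q^{18})$. Hence $\Upsilon:=\frac12(\Theta_\Lambda-\omega'\Theta_{31})$ has the integral series $q^7-q^8+O(q^{15})$. Define
\[
\phi_{31}:=(t+1)\,\xi\,\frac{\eta_1^7}{\eta_{31}}\,Q-x\Upsilon .
\]
This has weight $2$ and level $31$. Its series is integral, and equals
\[
(q^{-4}-6+\dots)(q^{-1}-2+8q^3-12q^4+\dots)-(q^{-12}+2q^{-8}+\dots)(q^7-q^8+\dots),
\]
which is $-q^{-4}+2+O(q^3)$. At the cusp $0$ the function $x$ vanishes, and the factor in front of $Q$ has order $9>\frac{31}4$ in the local parameter. So $\phi_{31}$ is optimal. Under $S$ the factors $\xi$, $\eta_1^7/\eta_{31}$, $x$ and $\Upsilon$ contribute $31^{-1/2}$, $31^{1/2}$, $31$ and $31^{-1}$, so $\phi_{31}|S$ is $31$-integral. This completes the proof of Theorem \ref{thm:cong}.

\subsection*{Positivity.}

Write $v$ for the imaginary part of $\tau$. For $\phi_N$ the function $v^{3/4}(|h_0|^2+|h_1|^2)^{1/2}$ is $\Gamma_0(N)$-invariant. By optimality it is $O(1+\bar v^{3/4}e^{2\pi\bar v})$, where $\bar v\leq\max(v,1/(N^2v))$ is the greatest imaginary part in the orbit of $\tau$. Computing Fourier coefficients on the line $v=2/(N\sqrt n)$ gives
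\begin{gather}\label{eqn:upper}
a_N(n)=O\big(n^{3/4}e^{2\pi\sqrt n/N}\big).
\end{gather}

For a lower bound on $a_1(n)$ we return to (\ref{eqn:tower}). Set $\Delta_j:=j(j+1)/2$ and
\[
\varphi(q):=\sum_{j\in\Z}q^{j^2},\qquad\psi(q):=\sum_{j\geq0}q^{\Delta_j},\qquad\Pi(q):=\prod_{j>0}(1+q^j)=\prod_{j>0}(1-q^{2j-1})^{-1}.
\]
Let $b(k)$ be the coefficient of $q^k$ in $\Pi(q)^{12}$. It is a non-decreasing function of $k\in\Z$. The product formulas $\theta=\eta_2^5/\eta_1^2\eta_4^2$ and $q^{1/8}\psi(q)=\eta_2^2/\eta_1$ give
\begin{align*}
A_1^*/\theta&=q\,\psi(q)^2\psi(q^2)\Pi(q)^{12},\\
A_1/\theta&=-q^{-1}\varphi(q)\varphi(-q)^2\Pi(q^2)^{-12},\\
X_1(\tau/4)&=q^{3/4}\varphi(-q)\psi(-q)^2\Pi(-q)^{12}.
\end{align*}
The coefficients of $\Pi(q^2)^{-1}$ are bounded in absolute value by those of $\Pi(q)$. Let $n>0$ be $0$ or $3$ modulo $4$, and put $k=\frac n4+1$ or $k=\frac{n-3}4$ accordingly. Using $\Delta_j\leq j^2$ we get
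\begin{align*}
a_1(n)-a_2(n)&=256\sum_{i,j,l\geq0}b(n-1-l-\Delta_i-\Delta_j-l^2),\\
|a_2(n)|&\leq256\sum_{i,j,l\geq0}b(k-\Delta_i-\Delta_j-l^2).
\end{align*}
A non-zero term in the second sum has $l^2\leq k$, and then $k\leq n-1-l$. So the first sum dominates the second term by term, and $a_1(n)\geq0$.

Hardy--Ramanujan showed\cite{HR} that the coefficient of $q^m$ in $\Pi(q)$ is $e^{(\pi/\sqrt3+o(1))\sqrt m}$. Raising this to the twelfth power, with $m=\lfloor(n-1)/12\rfloor$, gives $b(n-1)\geq e^{(2\pi-o(1))\sqrt n}$. By (\ref{eqn:upper}) the same lower bound holds for $a_1(n)$. Again by (\ref{eqn:upper}), the multiplicity of an irreducible character $\chi$ in $V_{-n}$ is
\[
\chi(1)a_1(n)/|G|+O\big(n^{3/4}e^{\pi\sqrt n}\big).
\]
This exceeds $e^{5\sqrt n}$ for all large $n$, which completes the proof of Theorem \ref{thm:main}(a).

For (b), let $\mathcal E$ be the finite set of $D$ for which $V_D$ is not a true module. For $D\in\mathcal E$ choose any true module $U_D$ of dimension $a_1(|D|)$. This is possible because $a_1(|D|)\geq0$. For $\ell\geq3$ define
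\[
\sum_{D<0}W_Dq^{|D|}:=\sum_{D<0}V_Dq^{|D|}+\sum_{D\in\mathcal E}(U_D-V_D)\sum_{k\equiv1\ (\ell)}k\,q^{|D|k^2}.
\]
The inner sums are unary theta series of weight $3/2$, so the trace series remain modular. The dimensions do not change. The multiplicities in degree $n$ change by at most $C\sqrt n$, with $C$ independent of $\ell$.

Choose $n_0$ so that all multiplicities in $V_{-n}$ exceed $C\sqrt n$ for $n\geq n_0$, and then choose $\ell$ with $(\ell-1)^2\geq n_0$. For $|D|\geq n_0$ the multiplicities in $W_D$ are positive. For $|D|<n_0$ we have $W_D=U_D$ if $D\in\mathcal E$, and $W_D=V_D$ otherwise. So every $W_D$ is a true module, and Theorem \ref{thm:main} is proved.

\section*{Discussion}

By Lemma \ref{lem:unique} our series $F_1$, $F_2$ and $F_3$ are those of Duncan--Mertens--Ono. These are the only series that appear in the statements of their theorems\cite{DMO1} on class numbers and Selmer groups, which we have not reproved. At larger levels optimal forms are unique only up to cusp forms, and we have not tried to match their choices. With their choices, and with the character table, they also confine the negative multiplicities\cite{DMO2} to $D=-7,-8,-12,-16$. That list is not part of the existence theorem, and our argument shows only that the exceptions are finite in number.

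The construction does suggest why the O'Nan group appears. The eta products carry the constants $256$, $4$ and $-4$, and the higher congruences at $3$ and $7$ come from the three numbers in (\ref{eqn:three}). By Lemma \ref{lem:char}, any group whose centralisers are small enough to fit these numbers admits such a virtual module. It would be interesting to know whether other principal parts accommodate the remaining pariahs in the same way, and whether the products in (\ref{eqn:tower}) can be turned into a direct construction of the spaces $V_D$.

\end{document}
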